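\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{A short determination of the groups of $GI$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $GI$-graphs are an extension of the generalized Petersen graphs to any
number of layers. In 2012, Conder, Pisanski and \v Zitnik found their
automorphism groups, and decided which of them are edge-transitive,
vertex-transitive or Cayley graphs. Their proof rests on a theorem of Morris
about circulants, and on the classification of edge-transitive $I$-graphs.
We give a short elementary proof that assumes neither. Morris's theorem is
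obtained in a few lines by reduction modulo prime powers, the edge-transitive
graphs are found from one count of closed walks, and the Cayley graphs are
characterised by a single divisibility condition.
\end{abstract}

\section{Introduction}
\label{intro}

The generalized Petersen graphs $G(n,k)$ of Coxeter \cite{Coxeter} and Watkins
\cite{Watkins} are among the most familiar cubic graphs. Their automorphism
groups were found by Frucht, Graver and Watkins \cite{FGW}, who showed that just
seven of them are edge-transitive. The Cayley graphs among them were identified
in \cite{Lovrecic,NS}. Allowing an arbitrary step on both rims gives the
$I$-graphs, whose groups were found by Boben, Pisanski and \v Zitnik \cite{BPZ}.

Conder, Pisanski and \v Zitnik \cite{CPZ} allowed any number of rims, with steps
given by a multiset $J$ in $\bZ_n$, and called the result $GI(n;J)$. They proved
that, with eight edge-transitive exceptions, the automorphism group of a
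connected $GI$-graph is
$$
\Big(\prod_j \Sym(m_j)^{\gcd(n,j)}\Big) \rtimes (C_n \rtimes B),
$$
where $m_j$ is the multiplicity of the step $\pm j$, and $B$ is the group of
units mod $n$ that preserve these multiplicities. From this they derived
classifications of the vertex-transitive and the Cayley $GI$-graphs.

In this paper we prove these results again, as Theorems~\ref{thm:skew},
\ref{thm:group}, \ref{thm:vt} and~\ref{thm:cayley}. There are three
simplifications.

The first concerns the central step, namely that the spokes are permuted by
affine maps of $\bZ_n$. In \cite{CPZ} this is quoted from Morris \cite{Morris}.
She chooses, for each prime divisor of $n$, a step not divisible by it, and uses
the Chinese Remainder Theorem to find a multiplier valid on the cycles
through~$0$. She then reaches the other vertices by means of a lemma on cosets,
a technical lemma on $4$-cycles, and a nested induction. We keep her opening
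idea, but observe first that the map preserves congruence modulo every divisor
of $n$. This makes all the later steps unnecessary (Lemma~\ref{lem:affine}).

The second concerns the cubic exceptions, for which \cite{CPZ} refers to
\cite{FGW} and \cite{BPZ}. The idea of counting $8$-cycles comes from
\cite{FGW}. Klobas and Krnc \cite{KK} carried out such a count for all
$I$-graphs, by listing nine types of $8$-cycle and examining which types can
coexist. (A different proof for generalized Petersen graphs, through cyclic
covers of the cube and the Petersen graph, is given in \cite{KMMM}.) We count
closed non-backtracking walks in place of cycles. Then there are no degenerate
cases, and two linear equations govern all $I$-graphs at once.

The third concerns Cayley graphs. In \cite{CPZ} there are separate arguments
for multiplicity one, for repetition of a Cayley graph, for even multiplicity
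and for odd multiplicity. We replace them by one application of Lagrange's
theorem and one explicit regular group (Proposition~\ref{prop:regular}).

Our proofs use only textbook facts. Like \cite{CPZ}, we quote from \cite{FGW}
the groups of the seven individual cubic exceptions, in
sub-section~\ref{subs:ET}, but no proof here depends on that list.

\section{Definitions and basic properties}
\label{defn}

We use the terminology of \cite{CPZ}. Let $n \ge 3$ and $t \ge 1$, and let
$J=\{j_0,\dots,j_{t-1}\}$ be a multiset of elements of $\bZ_n$ with
$2j_s \ne 0$ for all $s$. The graph $X=GI(n;J)$ has vertex set
$\bZ_t\times\bZ_n$. Its \emph{spoke edges} join $(s,v)$ to $(s',v)$ for
$s \ne s'$, and its \emph{layer edges} join $(s,v)$ to $(s,v\pm j_s)$.
Thus $G(n,k)=GI(n;1,k)$.

Each \emph{spoke} $S_v=\bZ_t\times\{v\}$ is a clique, and each \emph{layer}
$L_s=\{s\}\times\bZ_n$ induces a disjoint union of cycles, the \emph{layer
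cycles}. We write $H$ for the group of automorphisms of $X$ that preserve the
set of spoke edges, and hence also the set of layer edges. It contains
$$
\rho:(s,v)\mapsto(s,v+1) \quad\hbox{and}\quad \tau:(s,v)\mapsto(s,-v).
$$
An automorphism outside $H$ is called \emph{skew}. It must take some spoke edge
to a layer edge.

Two multisets are \emph{equivalent} if one is obtained from the other by
changing signs of members and multiplying throughout by a unit $c$. The map
$(s,v)\mapsto(s,cv)$ shows that equivalent multisets give isomorphic graphs,
with spokes corresponding to spokes.

The component of $X$ containing $S_v$ is the union of the spokes $S_w$ with
$w\in v+\langle J\rangle$. So $X$ is connected exactly when $J$ generates
$\bZ_n$.

Finally, for $j\in\bZ_n$ let $m_j$ be the number of $s$ with $j_s=\pm j$, and put
$$
B=\{\,a\in\bZ_n^{\,*} : m_{aj}=m_j \hbox{ for all } j\in\bZ_n\,\}.
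$$
This is a subgroup of $\bZ_n^{\,*}$ containing $-1$.

\section{The two kinds of automorphism}
\label{automs}

We deal with the skew automorphisms first, and then with those in $H$.

\begin{Theorem}
\label{thm:skew}
A connected graph $X=GI(n;J)$ has a skew automorphism if and only if, up to
equivalence, $(n;J)$ is one of
$$
(3;1,1,1),\quad (5;1,2),\quad (10;1,2),\quad (10;1,3),\quad
(n;1,5)\ \hbox{ with }\ n\in\{4,8,12,24\}.
$$
These eight graphs are arc-transitive, and no other connected $GI$-graph with
$t\ge2$ is edge-transitive.
\end{Theorem}

Note that $GI(4;1,5)=G(4,1)$ and $GI(8;1,5)=G(8,3)$.

\begin{proof}
Suppose $X$ has a skew automorphism, so that $t\ge2$.

First let $t\ge3$. The ends of a layer edge have no common neighbour outside
their layer, so a clique containing a layer edge lies in a layer cycle. Hence
some spoke $S_v$ is mapped into a layer cycle, which forces $t=3$ and makes that
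cycle a triangle. Each vertex of this triangle lies in a second triangle, so the
same is true of each vertex of $S_v$. Thus $3j_s=0$ for all $s$, and
connectedness gives $X=GI(3;1,1,1)$.

Now let $t=2$ and $J=\{j,k\}$, and write $u_v=(0,v)$ and $w_v=(1,v)$. The
group $\langle\rho\rangle$ has three orbits on edges, and under $\Aut(X)$ the
spoke edges lie in the same orbit as the edges of one layer. If the edges of the
other layer formed an orbit by themselves, then that layer would be invariant,
and so would the edges with just one end in it, which are the spoke edges. Hence
$X$ is edge-transitive. It is arc-transitive because $(s,v)\mapsto(s,j-v)$
reverses an edge. It is even $2$-arc-transitive, because $\tau$ fixes $w_0$ and
$u_0$ and interchanges $u_j$ with $u_{-j}$.

\medskip\noindent
\emph{The count.} An \emph{octagon} is a closed walk $(x_i)_{i\in\bZ_8}$ with
$x_{i-1}\ne x_{i+1}$ for all $i$. It begins at $x_0$, and may repeat vertices.
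Let
$$
R=\{\,(a,b)\in\bZ^2 : 1\le a\le5,\ |b|=6-a,\ aj+bk=0\,\}, \qquad r=|R|,
$$
and let $y\in\{0,1,2\}$ be the number of signs for which $2j\pm2k=0$. Write
$[P]$ for $1$ if $P$ is true and $0$ otherwise. The numbers of octagons
beginning with a given arc are as follows:
$$
\begin{array}{l|ccc}
\hbox{first arc} & u_0u_j & w_0w_k & u_0w_0\\ \hline
\hbox{no spoke steps} & [8j=0] & [8k=0] & 0\\[2pt]
\hbox{two spoke steps} & \sum_R a & \sum_R |b| & 2r\\[2pt]
\hbox{four spoke steps} & 2+y & 2+y & 4+2y
\end{array}
$$
Indeed, spoke steps are even in number and never consecutive, and while the walk
stays in a layer it keeps its direction. This gives the first row. With two
spoke steps, the walk makes a run of $a$ steps in $L_0$ and a run of $|b|$ steps
in $L_1$, with displacements $\pm(aj,bk)$ for some $(a,b)\in R$. A given layer
arc fixes the sign but may occupy any place in its run, while a given spoke arc
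leaves only the sign free. With four spoke steps, the total displacement is
$\pm j\pm k\pm j\pm k$. As $2j$ and $2k$ are non-zero, this vanishes for exactly
$4+2y$ choices of the signs, and a given layer arc selects half of them.

By arc-transitivity the three columns have equal sums. Equating the first two
together with twice the third gives $[8j=0]+[8k=0]+2r=4+2y$. By parity the two
brackets have a common value $\delta$, and so
\begin{equation}
\label{eq:count}
r+\delta=2+y \qquad\hbox{and}\qquad \sum_R a=\sum_R|b|=3r.
\end{equation}

\noindent
\emph{The case $y\ge1$.} After changing the sign of $k$ if necessary, $e=k-j$
satisfies $2e=0$. Evaluating $aj+bk=(a+b)j+be$ at the ten possible pairs $(a,b)$
gives
$$
r=3[6j+e=0]+2[4j+e=0]+2[6j=0]+[e=0],
$$
while $r+\delta\in\{3,4\}$ by (\ref{eq:count}). If the first two brackets were
zero, we would need $6j=0$ together with either $e=0$ or $8j=0$, and this gives
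the contradiction $6j+e=0$ or $2j=0$. So either $k=-5j$ and $12j=0$, or $k=5j$
and $8j=0$. In particular $j$ generates $\bZ_n$, so $J$ is equivalent to
$\{1,5\}$, and $n$ divides $12$ or $8$. If $n$ were $3$ or $6$, then $e=-6j=0$
and $r\ge6$. Hence $n\in\{4,8,12\}$.

\medskip\noindent
\emph{The case $y=0$.} Here $2j\ne\pm2k$. If $\delta=1$, then $n$ divides $8$,
and (\ref{eq:count}) says that $R$ is a single pair $(3,\pm3)$, so $j=\mp k$,
which is excluded. Thus $\delta=0$ and $r=2$. By (\ref{eq:count}), after changing
the sign of $k$ if necessary, $R$ consists of $(a,6-a)$ and one further pair
$(6-a,\pm a)$, where $a\in\{3,4,5\}$.

If $a=3$, then $3j+3k=3j-3k=0$. So $2j$ and $2k$ both have order $3$ in the
cyclic group $\bZ_n$, contrary to $2j\ne\pm2k$.

If $a=4$, then $4j+2k=0$, and since $2j\ne2k$ the other relation is $2j-4k=0$.
These give $10j=10k=0$, so $n=5$ or $10$. Then one of $j,k$ is a unit, and
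$2j\ne\pm2k$ leaves only $(5;1,2)$, $(10;1,2)$ and $(10;1,3)$.

If $a=5$, then $k=-5j$, so $j$ is a unit and $J$ is equivalent to $\{1,5\}$.
When the other relation is $j+5k=0$ we have $24j=0$, while $8j=-(2j+2k)$ and
$12j=2j-2k$ are non-zero, so $n=24$. Otherwise $R=\{(5,1),(1,-5)\}$. Then
exactly one octagon begins with the path $u_0u_ju_{2j}w_{2j}$. But each of the
paths $u_0u_jw_jw_{j\pm k}$ begins two octagons, one with two spoke steps and one
with four. So no automorphism takes $u_0u_ju_{2j}$ to $u_0u_jw_j$, contrary to
$2$-arc-transitivity.

\medskip\noindent
\emph{The converse.} When $t\ge2$, an edge-transitive graph has a skew
automorphism. The graph $GI(3;1,1,1)=K_3\,\square\,K_3$, the Petersen graph
$G(5,2)$ and the dodecahedron $G(10,2)$ are arc-transitive. So is $G(10,3)$,
since reduction of $v$ mod $5$ and of $s+v$ mod $2$ identifies it with the
bipartite double cover of $G(5,2)$. For $GI(n;1,5)$ with $n\in\{4,8,12,24\}$,
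define $\varphi$ by
$$
\begin{array}{c|cccccccc}
x & u_0&u_1&u_2&u_3&w_0&w_1&w_2&w_3\\ \hline
\varphi(x) & u_0&u_1&w_1&w_{-4}&u_{-1}&u_2&w_6&w_{-9}
\end{array}
$$
and the rule $\varphi(\rho^4(x))=\rho^{-4}(\varphi(x))$. Each row represents the
eight orbits of $\langle\rho^4\rangle$, so $\varphi$ is a bijection. For
$v=0,1,2,3$ in turn, it takes
$$
\begin{array}{lcllll}
u_vu_{v+1}&\hbox{to}& u_0u_1,& u_1w_1,& w_1w_{-4},& w_{-4}u_{-4};\\
u_vw_v&\hbox{to}& u_0u_{-1},& u_1u_2,& w_1w_6,& w_{-4}w_{-9};\\
w_vw_{v+5}&\hbox{to}& u_{-1}u_{-2},& u_2w_2,& w_6w_{-13},& w_{-9}u_{-9}.
\end{array}
$$
All of these are edges, as $w_{-13}=w_{11}$. So $\varphi$ is a skew
automorphism, and we saw above that this implies arc-transitivity.
\end{proof}

The group $H$ is controlled by the next lemma, which takes the place of the
theorem of Morris \cite{Morris}.

\begin{Lemma}
\label{lem:affine}
Let $J$ generate $\bZ_n$, and let $\psi:\bZ_n\to\bZ_n$ be any map. Suppose that
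for each $v\in\bZ_n$ and $j\in J$ there is some $c=c(v,j)\in\bZ_n$ such that
$$
\psi(v+ij)=\psi(v)+ic \quad\hbox{for all integers } i.
$$
Then there are $a,b\in\bZ_n$ such that $\psi(v)=av+b$ for all $v$.
\end{Lemma}

\begin{proof}
We may suppose $\psi(0)=0$. Let $q$ be a prime power dividing $n$. Taking $i=q$
shows that $\psi(v+qj)\equiv\psi(v)$ mod $q$ for all $v\in\bZ_n$ and $j\in J$.
The elements $qj$ generate $q\bZ_n$, so $\psi(v)$ mod $q$ depends only on $v$
mod $q$. Since $J$ generates $\bZ_n$ and $q$ is a prime power, some $j\in J$ has
an inverse $h$ mod $q$. Then for every integer $v$,
$$
\psi(v)\equiv\psi(vhj)=vh\,c(0,j) \pmod q,
$$
and so $\psi(v)\equiv v\psi(1)$ mod $q$. This holds for every such $q$, and
therefore $\psi(v)=v\psi(1)$.
\end{proof}

\begin{Corollary}
\label{cor:multiplier}
Let $X$ be connected, and let $\varphi\in H$. Then there are $a\in B$ and
$b\in\bZ_n$ such that $\varphi$ takes each vertex $(s,v)$ to a vertex
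$(s',av+b)$ with $j_{s'}=\pm aj_s$.
\end{Corollary}

\begin{proof}
The spokes and the layer cycles are the components of two spanning subgraphs
preserved by $\varphi$. So $\varphi(S_v)=S_{\psi(v)}$ for some permutation $\psi$
of $\bZ_n$, and $\varphi$ maps the layer cycle through $(s,v)$ isomorphically
onto the layer cycle through its image $(s',\psi(v))$. This is the hypothesis of
Lemma~\ref{lem:affine}, with $c(v,j_s)=\pm j_{s'}$. Hence $\psi(v)=av+b$, where
$a$ is a unit because $\psi$ is a bijection, and $aj_s=\pm j_{s'}$. For fixed $v$
the map $s\mapsto s'$ is a bijection, and so $a\in B$.
\end{proof}

We call $a$ the \emph{multiplier} of $\varphi$. Taking multipliers is a
homomorphism from $H$ to $B$.

\section{The automorphism groups}
\label{groups}

There are three cases to consider.

\subsection{Disconnected graphs}

If $d=\gcd(n,j_0,\dots,j_{t-1})$, then $X$ has $d$ components, each isomorphic
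to $Y=GI(n/d;J/d)$, and so $\Aut(X)\cong\Aut(Y)\wr\Sym(d)$. Also $X$ is
edge-transitive, vertex-transitive or a Cayley graph exactly when $Y$ is. For the
rest of the paper we assume that $X$ is connected.

\subsection{The eight exceptional graphs}
\label{subs:ET}

The six triangles of $K_3\,\square\,K_3$ form two parallel classes, so its group
is $\Sym(3)\wr\Sym(2)$, of order $72$. The other seven groups are recorded in
\cite{FGW}; see also \cite[\S4.2]{CPZ}. For $G(5,2)$, $G(10,2)$ and $G(10,3)$
they are $\Sym(5)$, $A_5\times C_2$ and $\Sym(5)\times C_2$ respectively. For
$GI(n;1,5)$ with $n\in\{4,8,12,24\}$ the group has order $12n$ and presentation
$$
\langle\,x,y,z \mid x^n=y^3=z^2=(xy)^2=(xz)^2=(yz)^2=[x^4,y]=1\,\rangle.
$$

\subsection{All other graphs}

For each pair $\pm j$, number the layers having that step from $1$ to $m_j$,
and write $[j,i,v]=[-j,i,v]$ for the vertex of $S_v$ in the $i$th of them.

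\begin{Theorem}
\label{thm:group}
For every connected graph $X=GI(n;J)$,
$$
H\ \cong\ \Big(\prod_j\Sym(m_j)^{d_j}\Big)\rtimes(C_n\rtimes B),
\qquad\hbox{of order}\quad n\,|B|\prod_j(m_j!)^{d_j},
$$
where $d_j=\gcd(n,j)$ and the products are over $0<j<n/2$. Unless $X$ is one of
the eight graphs in Theorem~{\em\ref{thm:skew}}, this is the whole of $\Aut(X)$.
\end{Theorem}

\begin{proof}
The maps
\begin{equation}
\label{eq:affine}
[j,i,v]\mapsto[aj,i,av+b] \qquad (a\in B,\ b\in\bZ_n)
\end{equation}
form a subgroup $C_n\rtimes B$ of $H$ that acts faithfully on the set of spokes.
By Corollary~\ref{cor:multiplier} it induces every permutation of the spokes that
$H$ does, so it is a complement to the kernel $N$ of the action of $H$ on
spokes. By the same corollary, each element of $N$ has the form
\begin{equation}
\label{eq:kernel}
[j,i,v]\mapsto[j,\pi_{j,v}(i),v] \qquad (0<j<n/2),
\end{equation}
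with $\pi_{j,v}\in\Sym(m_j)$. Every map of this form preserves spoke edges, and
it preserves layer edges exactly when $\pi_{j,v+j}=\pi_{j,v}$ for all $j$ and
$v$. So an element of $N$ is a free choice, for each $j$, of one permutation for
each of the $d_j$ cosets of $\langle j\rangle$. This gives the structure of $H$,
and the last assertion follows from Theorem~\ref{thm:skew}.
\end{proof}

The generators $\rho$, $\tau$ and $\sigma_a$ of \cite{CPZ} are of the form
(\ref{eq:affine}), and the generators $\lambda_{i,s_1,s_2}$ are the
transpositions in the direct factors of $N$.

\section{Vertex-transitivity}
\label{vt}

We call $J$ \emph{homogeneous}, of multiplicity $m\ge1$, if there are a unit $c$
and a subgroup $A$ of $\bZ_n^{\,*}$ containing $-1$ such that $m_j=m$ for
$j\in cA$, and $m_j=0$ otherwise. In that case
$$
B=A, \qquad cA=Bj_0, \qquad\hbox{and}\qquad t=m|B|/2.
$$
In the language of \cite{CPZ}, this says that $J$ is equivalent to $m$ copies of
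a primitive set $J_0$ for which $J_0\cup-J_0$ is a subgroup of $\bZ_n^{\,*}$.

\begin{Proposition}
\label{prop:transitive}
The group $H$ is transitive on vertices if and only if $J$ is homogeneous.
\end{Proposition}

\begin{proof}
If $H$ is transitive, then every $j_s$ lies in $Bj_0$, by
Corollary~\ref{cor:multiplier}. So $j_0$ generates $\bZ_n$ and is a unit, and
$m_j$ is constant on $Bj_0$ by the definition of $B$. Conversely, if $J$ is
homogeneous, then the maps (\ref{eq:affine}) allow us to change the first and
third entries of a vertex $[j,i,v]$ at will, and the maps (\ref{eq:kernel}) allow
us to change the second.
\end{proof}

\begin{Theorem}
\label{thm:vt}
A connected graph $GI(n;J)$ is vertex-transitive if and only if either $J$ is
homogeneous, or $n=10$ and $J$ is equivalent to $\{1,2\}$.
\end{Theorem}

\begin{proof}
When $\Aut(X)=H$, this follows from Proposition~\ref{prop:transitive}. The eight
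remaining graphs are vertex-transitive, and in all of them except $GI(10;1,2)$
the multiset is homogeneous: take $A=\{\pm1\}$ for $n=3,4$, take
$A=\{\pm1,\pm5\}$ for $n=8,12,24$, and take $A=\bZ_n^{\,*}$ for $(5;1,2)$ and
$(10;1,3)$.
\end{proof}

\section{Cayley graphs}
\label{cayley}

Recall that a graph is a Cayley graph exactly when some group of automorphisms
acts regularly on its vertices \cite{Sabidussi}. Again we look inside $H$ first.

\begin{Proposition}
\label{prop:regular}
If $J$ is homogeneous of multiplicity $m$, then the following are equivalent:
\begin{itemize}
\item[{\em(a)}] $H$ has a subgroup that is regular on vertices;
\item[{\em(b)}] $B$ has a subgroup $K$ such that $K\cup-K=B$ and $|K|$ divides $t$;
\item[{\em(c)}] $m$ is even, or $B$ has a subgroup of index $2$ not containing $-1$.
\end{itemize}
\end{Proposition}

\begin{proof}
The subgroups $K$ with $K\cup-K=B$ are $B$ itself and those of index $2$ not
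containing $-1$. Since $t=m|B|/2$, conditions (b) and (c) are equivalent.

Suppose $G\le H$ is regular. The stabiliser in $G$ of the spoke $S_0$ is regular
on $S_0$, so it has order $t$, and its multipliers form a subgroup $K$ of $B$
whose order divides $t$. By transitivity on $S_0$ and
Corollary~\ref{cor:multiplier}, every $j_s$ lies in $\pm Kj_0$, and so
$K\cup-K=B$. Thus (a) implies (b).

Conversely, given $K$ as in (b), let $\ell=t/|K|$. As $(c,i)$ runs over the $t$
elements of $K\times\bZ_\ell$, the pair $\pm cj_0$ runs equally often, and
hence $m$ times, over each pair $\pm j$ in $Bj_0$. So we can index the layers by
$K\times\bZ_\ell$, in such a way that layer $(c,i)$ has step $\pm cj_0$. The maps
$$
((c,i),v)\mapsto((ac,i+h),\,av+b) \qquad (a\in K,\ h\in\bZ_\ell,\ b\in\bZ_n)
$$
then form a subgroup $(C_n\rtimes K)\times C_\ell$ of $H$, and exactly one of them
takes any given vertex to any other.
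\end{proof}

\begin{Theorem}
\label{thm:cayley}
A connected graph $GI(n;J)$ is a Cayley graph if and only if $J$ is homogeneous
and either its multiplicity is even, or $B$ has a subgroup of index $2$ not
containing $-1$.
\end{Theorem}

\begin{proof}
By Propositions~\ref{prop:transitive} and~\ref{prop:regular}, the condition says
that $H$ has a regular subgroup. So we need only show that if one of the eight
graphs in Theorem~\ref{thm:skew} has a regular group $G$ of automorphisms, then
it has one inside $H$. For $n=3,4$ we can apply Proposition~\ref{prop:regular}
with $K=\{1\}$, and for $n=8,12,24$ with $K=\{1,5\}$.

Let $n=5$ or $10$. Then $G$ has order $10$ or $20$, and so has a normal subgroup
$P$ of order $5$. No automorphism of order $5$ fixes a vertex, since it would fix
the three neighbours, and by connectedness every vertex. Hence $25$ does not
divide $|\Aut(X)|$, and by Sylow's theorem we may conjugate $G$ so that
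$P=\langle\rho^2\rangle$. Now $G$ permutes the orbits of $P$. Of the three
neighbours of any vertex, the two in its own layer lie in the same orbit of $P$,
and the third lies in a different one. So $G$ preserves the spoke edges, and
$G\le H$.
\end{proof}

\section{Further remarks}
\label{remarks}

Lemma~\ref{lem:affine} gives the main theorem of \cite{Morris} in full. Let
$\psi$ be an automorphism of a connected circulant graph or digraph on $\bZ_n$
that fixes $0$ and permutes the cycles $(v,v+j,v+2j,\dots)$, where $j$ runs over
the connection set (a cycle of length $2$ being allowed). Then $\psi$ satisfies
the hypothesis of the lemma, and so it is multiplication by a unit.

It matters that the group is cyclic. For $\bZ_4\times\bZ_2$, an example of Verret
shows that even an automorphism preserving the step of every edge, up to sign,
need not be affine. That example is discussed by Alimirzaei and Witte Morris
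\cite{AM}, who describe the colour-permuting automorphisms of all connected
abelian Cayley graphs. Their hypothesis is that whole colour classes of edges are
permuted. In the proof of Corollary~\ref{cor:multiplier}, this is known at the
outset only for the individual cycles.

\end{document}
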